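# Equivariant combinatorial invariance for Bruhat intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $[u,w]$ be a Bruhat interval in a Coxeter group, and let $G$ be a group of diagram automorphisms fixing $u$ and $w$. The Kazhdan–Lusztig polynomial $P_{u,w}$ is the Poincaré polynomial of a graded vector space on which $G$ acts. We show that this graded representation is determined by the poset $[u,w]$ with its $G$-action. Taking traces, we find that the same data determine the Kazhdan–Lusztig polynomials of the associated quasisplit Hecke algebras with unequal parameters.

## Introduction

Suppose $W$ is a Coxeter group and $u\le w$ in the Bruhat order. If $W$ is a Weyl group, the polynomial $P_{u,w}$ of [KL] records the local intersection cohomology of a Schubert variety. For general $W$ there is no variety, but the graded vector space survives as the space $H_{u,w}$ of generators of a stalk of the Braden–MacPherson sheaf [BM], [F], [EW]. Lusztig and Dyer conjectured that $P_{u,w}$ depends only on the abstract poset $[u,w]$. This was proved in 2026 in [O], and again in [GGZZ].

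A symmetry $\sigma$ of the Coxeter graph which fixes $u$ and $w$ acts on $H_{u,w}$, and its trace contains information that the dimension does not. For Weyl groups this trace is a Kazhdan–Lusztig polynomial of the fixed subgroup $W^\sigma$, with unequal parameters ([L1, (8.1)], [LV1, Theorem 5.4]). *The problem considered here is whether the representation $H_{u,w}$, and not only its dimension, is a combinatorial invariant.* We show that it is, for every Coxeter group.

The proof in [GGZZ] transports a reflection order along an isomorphism of intervals, filters a graded module by this order, and compares Hilbert series. Two things obstruct an equivariant version. No reflection order is preserved by $\sigma\ne1$, and traces, unlike dimensions, are not monotone under inclusion.

We therefore partition the reflections into canonical $\sigma$-stable classes, and show that an equivariant isomorphism of intervals respects these classes at every fixed vertex. To cross a whole class at once, we construct a module with two $\sigma$-stable filtrations. Counting dimensions identifies the subquotients of both. When we then take traces, the summands moved by $\sigma$ drop out, as they do in [LV1, §2], and at most two vertices remain.

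**0.1.** We now state the result precisely. A *diagram automorphism* of a Coxeter system $(W,S)$ is an automorphism of $W$ preserving $S$. The space $H_{u,w}$, and the action on it of the diagram automorphisms fixing $u$ and $w$, are defined in 2.1 and 2.2.

**Theorem.** *Let a group $G$ act by diagram automorphisms on Coxeter systems $(W,S)$ and $(W',S')$. Let $u\le w$ in $W$ and $u'\le w'$ in $W'$ be fixed by $G$. Suppose there is a $G$-equivariant isomorphism of posets $\varphi\colon[u,w]\to[u',w']$. Then $H_{u,w}\cong H_{u',w'}$ as graded representations of $G$.*

The case $G=1$ is the theorem of [O], [GGZZ]. We use that case, in the proof of 3.2.

**0.2.** Let $\sigma$ be a diagram automorphism. Then $W^\sigma$ is a Coxeter group, and the length function of $W$ restricts to a weight function on it. Let $R^\sigma_{x,z}$, $P^\sigma_{x,z}$ be the corresponding polynomials (see 6.1).

**Corollary.** *In the setting of 0.1, let $\sigma\in G$. For all $\sigma$-fixed $x\le z$ in $[u,w]$ we have $R^\sigma_{x,z}=R^\sigma_{\varphi(x),\varphi(z)}$ and $P^\sigma_{x,z}=P^\sigma_{\varphi(x),\varphi(z)}$.*

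**0.3.** *Notation.* Replacing $S,S'$ by the supports of $w,w'$, we assume that they are finite. Let $\ell$ be the length function and $T$ the set of reflections of $W$. Let $V$ be the geometric representation over $\mathbb R$, and let $\alpha_t$ be the positive root of $t\in T$. Set $\mathcal O=\operatorname{Sym}(V)$, with $V$ in degree $1$. A *plane* is a subspace of $V$ spanned by two non-proportional roots.

For a finitely generated graded $\mathcal O$-module $M$ we set
$$h(M)=(1-q)^{\dim V}\sum_i\dim M_i\,q^i .$$
If $\sigma$ acts semilinearly on $M$, preserving degrees, we set
$$\chi(M)=\det(1-q\sigma\mid V)\sum_i\operatorname{tr}(\sigma\mid M_i)\,q^i .$$
Both are additive in exact sequences. For free $M$ they are the graded dimension and the graded trace on $M/VM$.

We write $I=[u,w]$, $I'=[u',w']$ and $x'=\varphi(x)$. Other objects attached to $W'$ also carry a prime.

## 1. Dihedral subgroups

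**1.1.** The *Bruhat graph* has vertex set $W$ and an edge $e\colon x\to tx$ whenever $t\in T$ and $\ell(tx)>\ell(x)$. We call $t_e=t$ the label of $e$, and set
$$\alpha_e=\alpha_t,\qquad \delta(e)=(\ell(tx)-\ell(x)-1)/2.$$
Exactly $\ell(x)$ edges end at $x$. We recall some results of Dyer [D1], [D2], [D3].

(a) A subgroup $W_1$ generated by reflections is a Coxeter group, with a canonical set of generators $S_1$ and with reflections $T\cap W_1$. Each coset $W_1x$ has a unique shortest element $x_1$. The map $a\mapsto ax_1$ identifies the Bruhat graph of $W_1$ with the full subgraph on $W_1x$.

In this way the coset acquires a length function $\ell_1$, an order $\le_1$ and a function $\delta_1$ on edges. Note that $y\le_1z$ implies $y\le z$.

(b) The maximal dihedral reflection subgroups are the groups $W_E$ generated by the reflections with root in a plane $E$. If $t_1t_2=t_3t_4\ne1$ with $t_i\in T$, then $t_1,\dots,t_4$ lie in one $W_E$.

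We write $\ell_E,\le_E,\delta_E$ for the data in (a) attached to $W_E$. Sorting by planes the edges that end at the two ends of $e$, we get
$$\delta(e)=\sum_{E\ni\alpha_e}\delta_E(e).\tag{c}$$

A *reflection order* is a total order $\prec$ on $T$ which induces on each $T\cap W_E$ one of the two orders given by the angular position of the roots. Reflection orders exist, and the reverse of one is another. For any of them, the $R$-polynomials are given by
$$R_{x,z}=\sum_{\pi}\ \prod_{e\in\pi}(q-1)q^{\delta(e)},\tag{d}$$
where $\pi$ runs over the paths from $x$ to $z$ with decreasing labels (see also [BB, Theorem 5.3.4]).

**Lemma 1.2.** *Let $W$ be dihedral, let $\prec$ be a reflection order, and let $e\colon x\to y$ be an edge. Count only edges with label $\prec t_e$.*

*(a) The number of edges ending at $y$ exceeds the number ending at $x$ by $\delta(e)$.*

*(b) If $z\ge y$, the number of edges from $x$ to elements $\le z$ exceeds the number from $y$ to elements $\le z$ by $\delta(e)$.*

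If all edges other than $e$ are counted, both differences equal $2\delta(e)$. For (b), this is because every element of $[1,z]$ lies on $\ell(z)$ edges within $[1,z]$. So it suffices to treat one of the two orders.

Number the chambers consecutively by $\mathbb Z$ or $\mathbb Z/2m$, with $1\in W$ at $0$. The reflections are the maps $p\mapsto k-p$ with $k$ odd. We may assume that $y$ is at $p'=\ell(y)$, that $x$ is at $p$ with $|p|=\ell(x)$, and that the order is $1,3,5,\dots,-3,-1$. Then $t_e$ corresponds to $k=p+p'>0$, and its predecessors are $1,3,\dots,k-2$.

All $(k-1)/2$ predecessors label edges ending at $y$, and $\max(p,0)$ of them label edges ending at $x$. The difference is $(p'-|p|-1)/2=\delta(e)$. This proves (a).

Each predecessor carries both $x$ and $y$ to elements of length $<\ell(y)$, which are $\le z$. So at each of $x,y$ it labels an edge within $[1,z]$. Subtracting the edges counted in (a) gives (b). The lemma is proved.

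**1.3.** By [D2, Proposition 3.3], the Bruhat graph of an interval can be recovered from its partial order. Thus $\varphi$ is an isomorphism of Bruhat graphs. It preserves differences of lengths, hence $\delta$. For an edge $e$ of $I$, let $t'_e\in T'$ be the label of $\varphi(e)$.

**Lemma 1.4.** *Let $x\le_Ez$ be elements of $I$ with $\ell_E(z)-\ell_E(x)\ge2$. There is a plane $E'$ such that $\varphi$ maps $[x,z]_E$ onto $[x',z']_{E'}$.*

Call a subinterval of length $2$ of $[x,z]_E$ a diamond. By 1.1(b), the images of the four edges of a diamond have their roots in one plane $E'$. Any two of these edges with a common vertex determine $E'$.

Diamonds with the same bottom share their lower edges, and diamonds with the same top share their upper edges. So $E'$ depends only on the level of the diamond. The two lower edges of a diamond above the lowest level are upper edges of diamonds of the preceding level. So $E'$ does not depend on the level either.

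Hence $\varphi$ maps $[x,z]_E$ into $[x',z']_{E'}$. The same argument for $\varphi^{-1}$ gives the reverse inclusion. The lemma is proved.

## 2. The sheaf $B$

**2.1.** The Braden–MacPherson sheaf $B$ of $w$ consists of graded $\mathcal O$-modules $B_x$ and $B_e$, attached to the vertices and edges, with maps from $B_x$ and $B_y$ to $B_e$ for each edge $e\colon x\to y$. A *section* over a set $U$ of vertices is a family $(b_y)_{y\in U}$ whose images agree on each edge with both ends in $U$. Up to isomorphism, $B$ is characterized as follows.

(a) Each $B_x$ is free, $B_w=\mathcal O$, and $B_x=0$ unless $x\le w$.

(b) For $e\colon x\to y$ we have $B_e=B_y/\alpha_eB_y$, and $B_y\to B_e$ is the quotient map. We write $\rho_e$ for the map $B_x\to B_e$.

(c) For $x<w$, the map $(\rho_e)\colon B_x\to\bigoplus_{e\colon x\to y}B_e$ is a projective cover of the image of the sections over $\{y\mid y>x\}$.

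Let $B^x$ be the kernel of $(\rho_e)$, and set $H_{x,w}=B_x/VB_x$. By [F] and [EW], the module $B^x$ is free, and
$$h(B_x)=P_{x,w}(q),\qquad h(B^x)=q^{\ell(w)-\ell(x)}P_{x,w}(q^{-1}).\tag{d}$$
(These papers use a reflection faithful representation whose simple roots span a copy of $V$. Their sheaf is obtained from ours by extension of scalars.) In particular:

(e) *For $x<w$, the generators of $B_x$ have degree $<(\ell(w)-\ell(x))/2$, and those of $B^x$ have degree $>(\ell(w)-\ell(x))/2$.*

We also need (d) for the dihedral group $W_E$ acting on $E$, where it says that the sheaves are constant on their supports. Here $E$ is either the geometric representation of $W_E$ or a reflection faithful one, and the result follows from [So, §4] and [F].

**2.2.** Let $\sigma$ be a diagram automorphism fixing $w$. It acts on $\mathcal O$ and on the Bruhat graph, and it permutes the positive roots. By the characterization of $B$, it lifts to a semilinear automorphism of $B$ fixing $1\in B_w$.

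This lift is unique. Indeed, an endomorphism of degree $0$ which vanishes at all $y>x$ maps $B_x$ into $B^x$, and so vanishes at $x$ by 2.1(e). Thus the group of diagram automorphisms fixing $u$ and $w$ acts on $H_{u,w}$, and the graded trace of $\sigma$ is $\chi(B_u)$.

**Lemma 2.3.** *Let $E$ be a plane, $\mathfrak p=E\mathcal O$, and let $D$ be a coset of $W_E$. Let $\mathcal B$ be the restriction to $D$ of the localization $B_{\mathfrak p}$.*

*(a) For $x\in D$, the image of $\mathcal B_x$ in $\bigoplus_{e\colon x\to y,\ y\in D}\mathcal B_e$ equals the image of the sections of $\mathcal B$ over $\{y\mid y>_Ex\}$.*

*(b) $\mathcal B$ is a direct sum of sheaves $C(z)$, $z\in D$, where $C(z)$ is the constant sheaf with stalk $\mathcal O_{\mathfrak p}$ on $\{y\mid y\le_Ez\}$, extended by zero.*

We prove (a) by descending induction on $\ell(x)$. If $\alpha_e\notin E$ then $(B_e)_{\mathfrak p}=0$. Hence, after localization, sections over different cosets are independent. By 2.1(c), the image of $\mathcal B_x$ is the image of the sections over $D\cap\{y>x\}$.

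This set contains $\{y>_Ex\}$, and both sets are closed upwards for $\le_E$. By the induction hypothesis, a section over the smaller set extends to the larger one, one vertex at a time in decreasing order of length. This proves (a).

We prove (b) by constructing the decomposition one vertex at a time, in decreasing order of length. By the dihedral case of 2.1(d), each $C(z)$ satisfies (a). For $x<_Ez$, its stalk at $x$ is a projective cover of the image in (a).

Suppose the decomposition has been constructed at the vertices preceding $x$. Then the free module $\mathcal B_x$ and the sum of the stalks $C(z)_x$ map onto the same module, and the second map is a projective cover. So $\mathcal B_x$ is the direct sum of these stalks and a free module which maps to zero. This free module accounts for copies of $C(x)$. The lemma is proved.

## 3. The modules $K_x(A)$

**3.1.** No automorphism appears in this section, and no novelty is claimed for it. The comparison of Hilbert series along a transported order is the method of [GGZZ], and the result may overlap with [O]. For $\varphi$ the identity, compare the twisted filtrations of [Go].

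Fix a reflection order $\prec$ on $T'$. For $x\in I$ and an initial section $A$ of $T'$, set
$$K_x(A)=\{b\in B_x\mid \rho_e(b)=0\text{ for all edges }e\text{ of }I\text{ starting at }x\text{ with }t'_e\in A\}.$$
Thus $K_x(\emptyset)=B_x$ and $K_x(T')=B^x$. For an edge $e\colon x\to y$ of $I$, let $A_e=\{t\in T'\mid t\prec t'_e\}$.

No edge starting at $y$ has root $\alpha_e$. Hence $\alpha_e$ is not a zero divisor on $B_y/K_y(A)$. So $K_y(A)/\alpha_eK_y(A)$ is a submodule of $B_e$, which we denote by $\overline K_y(A)$.

For each plane $E\ni\alpha_e$, choose a root $\beta_E\in E$ not proportional to $\alpha_e$, and set
$$f_e=\prod_{E\ni\alpha_e}\beta_E^{\,\delta_E(e)}\in\mathcal O/\alpha_e\mathcal O.$$
This element is well defined up to a nonzero scalar. By 1.1(c) it has degree $\delta(e)$.

Finally, set
$$k_x(A)=\sum_{z\in I}\ \sum_\pi\ \Big(\prod_{e\in\pi}(q-1)q^{\delta(e)}\Big)P_{z,w}.$$
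Here $\pi$ runs over the paths from $x$ to $z$, possibly empty, whose labels $t'_e$ lie in $A$ and decrease.

**Proposition 3.2.** *(a) $K_x(A)$ is free, and $h(K_x(A))=k_x(A)$.*

*(b) For each edge $e\colon x\to y$ of $I$ we have $\rho_e(K_x(A_e))=f_e\overline K_y(A_e)$.*

We argue by descending induction on $\ell(x)$, the case $x=w$ being clear. Let $N_e=f_e\overline K_y(A_e)$. We first show
$$\rho_e(K_x(A_e))\subset N_e.\tag{c}$$

By the induction hypothesis, $N_e$ is a free $\mathcal O/\alpha_e\mathcal O$-module. It has the same rank as $B_e$. So it suffices to prove (c) after localizing at each prime $\mathfrak p\ni\alpha_e$ of height $\le2$. If $\mathfrak p$ contains no other positive root, then $(N_e)_{\mathfrak p}=(B_e)_{\mathfrak p}$ and there is nothing to prove.

Otherwise $\mathfrak p=E\mathcal O$ for a plane $E$, and by 2.3(b) we may consider one summand $C(z)$. It contributes to $B_e$ only if $y\le_Ez$. Let $a_x$ be the number of edges of $[x,z]_E$ which start at $x$ and have $t'$-label in $A_e$. Define $a_y$ in the same way.

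On this summand, $K_x(A_e)$ is generated by a product of $a_x$ roots in $E$, none equal to $\alpha_e$. So the two sides of (c) are generated by $\beta_E^{a_x}$ and $\beta_E^{\delta_E(e)+a_y}$. By 1.4, and 1.2(b) applied in $W'$, we have $a_x=\delta_E(e)+a_y$. (If $[x,z]_E$ is a single edge, all three numbers are $0$.) This proves (c).

Let $e_1,\dots,e_r$ be the edges of $I$ starting at $x$, in increasing order of $t'$-label. Let $K^{(i)}$ be the common kernel of $\rho_{e_1},\dots,\rho_{e_i}$. By (c), $K^{(i-1)}/K^{(i)}$ embeds in $N_{e_i}$. By the induction hypothesis, for $e\colon x\to y$ we have
$$h(N_e)=(1-q)q^{\delta(e)}k_y(A_e).$$
Sorting paths by their first edge, we get $\sum_ih(N_{e_i})=P_{x,w}-k_x(T')$.

The combinatorial invariance theorem ([O], [GGZZ, Corollary 1.5]) states that $R'_{x',z'}=R_{x,z}$ and $P'_{x',z'}=P_{x,z}$ for $x\le z$ in $I$. With 1.1(d) and 2.1(d), it gives
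$$k_x(T')=\sum_zR'_{x',z'}P_{z,w}=\sum_zR_{x,z}P_{z,w}=q^{\ell(w)-\ell(x)}P_{x,w}(q^{-1})=h(B^x).$$
Hence $\sum_ih(N_{e_i})=h(B_x/B^x)$. So each embedding $K^{(i-1)}/K^{(i)}\to N_{e_i}$ is onto. This proves (b) and the formula in (a).

Since $K^{(0)}$ is free and each $N_{e_i}$ has projective dimension $1$, all the $K^{(i)}$ are free. This completes the induction.

## 4. The classes of reflections

**4.1.** From now on we fix $\sigma\in G$. Its actions on $W$ and $W'$ have finite order.

Call a reflection subgroup $W_1$ *closed* if each $W_E$ either lies in $W_1$ or contains at most one reflection of $W_1$. The maximal dihedral reflection subgroups of such a $W_1$ are the $W_E$ contained in it. A closed subgroup of a closed subgroup is closed.

For $v\in V$, let $\bar v$ be the average of the $\sigma$-orbit of $v$. Partition $T$ into *fibres*, by putting $t_1,t_2$ in the same fibre if $\bar\alpha_{t_1},\bar\alpha_{t_2}$ are proportional. A fibre consists of all the reflections whose root lies in a certain $\sigma$-stable subspace. So it is the set of reflections of a closed $\sigma$-stable subgroup $W_1$, and $\sigma$ permutes $S_1$.

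Now partition each fibre in the same way, using the geometric representation of $(W_1,S_1)$, and continue. (It does no harm that $S_1$ may be countably infinite.) We show:

(a) *After finitely many steps, the fibre containing a given $t\in T$ consists of the reflections of a subgroup on whose canonical generators $\sigma$ is transitive.*

If the support of $t$ lies in a single $\sigma$-orbit $\omega\subset S$, its fibre is $T\cap W_\omega$ and we are done. Otherwise its fibre contains no element of $S$. One of the edges ending at $t$ has its label in $S$, so $\ell_1(t)<\ell(t)$. Now (a) follows by induction on $\ell(t)$.

A fibre as in (a) is not divided further; we call it a *class*. The classes are $\sigma$-stable and partition $T$. For a class $c$, let $W_c$ be the closed subgroup it generates, with data $S_c,\ell_c,\le_c,\delta_c$ as in 1.1(a). If $c$ is finite, let $w_c$ be the longest element of $W_c$, so that $\ell_c(w_c)=|c|$.

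**4.2.** Call a reflection order *adapted* if every class is convex in it. An adapted order induces a total order on the set of classes. We show:

(a) *Adapted orders exist. Given a $\sigma$-orbit $\omega\subset S$, there is one in which the class $T\cap W_\omega$ comes first.*

Let $\eta$ be the linear form on $V$ equal to $1$ on the simple roots. Let $\lambda$ be a generic $\sigma$-invariant linear form whose smallest value on the simple roots is taken on $\omega$. Then $t\mapsto\lambda(\alpha_t)/\eta(\alpha_t)$ is constant on fibres and separates them. We use it to order the fibres, and do likewise at each later step. Inside a class $c$ we use any reflection order of $W_c$.

At each step, a set $T\cap W_E$ that has not yet been divided either stays in one fibre or is ordered strictly by angular position. So the result is a reflection order, and (a) follows.

**4.3.** A $\sigma$-fixed element $a\ne1$ of $W_c$ has a nonempty $\sigma$-stable descent set, which must be all of $S_c$. So $c$ is finite and $a=w_c$. Now let $x\in W^\sigma$. The shortest element of $W_cx$ is $\sigma$-fixed, and we conclude:

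(a) *The $\sigma$-fixed elements of $W_cx$ are its shortest element and, when $c$ is finite, its longest element.*

In particular, suppose that an edge with label in $c$ starts at $x$. Then $x$ is the shortest element of $W_cx$. If moreover $x\in I$, then $W_cx\cap I$ is a $\sigma$-stable lower ideal for $\le_c$.

**Lemma 4.4.** *Let $x\in I$ be $\sigma$-fixed, and let $c'$ be a class of $W'$. Suppose that $t'_e\in c'$ for some edge $e$ of $I$ starting at $x$. Then there is a class $c$ of $W$ such that $\varphi$ maps $X=W_cx\cap I$ onto $X'=W'_{c'}x'\cap I'$. Moreover, $\ell_c(z)=\ell_{c'}(z')$ for $z\in X$.*

We first show:

(a) *If $c$ is a class such that $X=W_cx\cap I$ contains an edge starting at $x$, then $\varphi(X)$ lies in a coset $W'_{c''}x'$ for some class $c''$.*

By 4.3, $X$ contains the edges $x\to sx$ for all $s\in S_c$. These edges form one $\sigma$-orbit. Since $\varphi$ is equivariant, their $t'$-labels form one $\sigma$-orbit, which lies in a class $c''$.

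We prove that $y'\in W'_{c''}x'$ for $y\in X$, by induction on $\ell_c(y)$. We may assume that $\ell_c(y)\ge2$. Choose an interval of length $2$ for $\le_c$, with top $y$, bottom $a$, and middle elements $b_1,b_2$. By the induction hypothesis, the two edges $a'\to b_i'$ have distinct labels in $c''$. By 1.1(b), the label of $b_1'\to y'$ lies in the maximal dihedral subgroup containing these two labels. That subgroup lies in $W'_{c''}$, since $W'_{c''}$ is closed. This proves (a).

Applying (a) to $\varphi^{-1}$ and $c'$, we get a class $c$ with $\varphi^{-1}(X')\subset X=W_cx\cap I$. Applying (a) to $\varphi$ and $c$, we get a class $c''$ containing $t'_e$, so $c''=c'$. Hence $\varphi(X)=X'$.

Finally, $\ell_c(z)$ is the number of edges of $X$ ending at $z$, and likewise in $X'$. The lemma is proved.

## 5. The trace of $\sigma$ on $K_x(A)$

**5.1.** Fix an adapted order $\prec$ on $T'$. If an initial section $A$ is a union of classes, then $\sigma K_x(A)=K_{\sigma x}(A)$. So $\chi(K_x(A))$ is defined for $\sigma$-fixed $x$.

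Let $c'$ be a class of $W'$. Let $A$ be the union of the classes preceding $c'$, and let $A^+=A\cup c'$.

**Proposition 5.2.** *Let $x\in I$ be $\sigma$-fixed. If $c'$ is finite and there is $y\in I$ with $y'=w_{c'}x'>x'$, then, with $m=|c'|$,*
$$\chi(K_x(A^+))=\chi(K_x(A))+(q^m-1)\,q^{(\ell(y)-\ell(x)-m)/2}\,\chi(K_y(A)).$$
*Otherwise $\chi(K_x(A^+))=\chi(K_x(A))$.*

The proof occupies 5.3–5.6. If no edge of $I$ starting at $x$ has $t'$-label in $c'$, there is nothing to prove. Otherwise let $c,X$ be as in 4.4. For an edge $e$ of $I$ with an end in $X$, the following are equivalent: $e$ lies in $X$; $t_e\in c$; $t'_e\in c'$.

**5.3.** Choose an adapted order on $T$ as well, and let $A_0$ be the union of the classes preceding $c$. For $z\in X$, set
$$g_z=\prod_{t\in A_0,\ tz<z}\alpha_t,\qquad n(z)=\deg g_z.$$
Since $A_0$ is $\sigma$-stable, we have $\sigma g_z=g_{\sigma z}$. No factor of $g_z$ is the root of a reflection in $c$.

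Let $e\colon z\to y$ be an edge of $X$. Write $f_e=f_e^{\rm in}f_e^{\rm out}$, where $f_e^{\rm in}$ collects the planes $E$ with $W_E\subset W_c$. We show:

(a) *Modulo $\alpha_e$, the element $g_y$ is a nonzero scalar multiple of $f_e^{\rm out}g_z$.*

Each factor of $g_y$ or $g_z$ lies in a unique plane $E\ni\alpha_e$, and $W_E\not\subset W_c$. Since $W_c$ is closed, $W_E\cap c=\{t_e\}$ for any such plane. So $W_E\cap A_0$ is the set of reflections of $W_E$ preceding $t_e$. By 1.2(a), $g_y$ has $\delta_E(e)$ more factors in $E$ than $g_z$ has. This proves (a).

Comparing degrees, and using 1.1(c) in $W$ and in $W_c$, we get
$$n(y)-n(z)=\delta(e)-\delta_c(e).\tag{b}$$
Thus $2n(z)-\ell(z)+\ell_c(z)$ is constant on $X$.

For $z\in X$, set
$$L_z=g_zK_z(A),\qquad L^z=g_zK_z(A^+).$$
These modules are free, by 3.2. Let $\Gamma$ be the module of sections $(b_z)$ of $B$ over $X$ such that $b_z\in L_z$ for all $z$. Then $\sigma$ acts on $\Gamma$. We will compute $\chi(\Gamma)$ in two ways.

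**5.4.** Let $z\in X$, and let $M=\bigoplus B_e$, summed over the edges of $X$ starting at $z$. Since $g_z$ is prime to the roots of these edges, the kernel of $L_z\to M$ is $L^z$. Let $J\subset M$ be the image. We show:

(a) *Let $(b_y)$ be a section of $B$ over $\{y\in X\mid\ell_c(y)>\ell_c(z)\}$, with all $b_y\in L_y$. Then its image in $M$ lies in $J$.*

Both $M$ and $J\cong L_z/L^z$ have projective dimension $\le1$. So $M/J$ has projective dimension $\le2$, and its associated primes have height $\le2$. It therefore suffices to prove (a) after localizing at a prime $\mathfrak p$ of height $\le2$ which contains $\alpha_e$ for some edge $e\colon z\to y$ of $X$.

Suppose first that $\mathfrak p$ contains the root of no other reflection in $c$. Then $M_{\mathfrak p}=(B_e)_{\mathfrak p}$, and $f_e^{\rm in}$ is a unit at $\mathfrak p$. An edge starting at $z$ or $y$ with $t'$-label in $A_e\setminus A$ lies in $X$, and its root is not $\alpha_e$. So its root is a unit at $\mathfrak p$. Hence $K_z(A)$ and $K_z(A_e)$ have the same localization, and so do $K_y(A)$ and $K_y(A_e)$. By 3.2(b) and 5.3(a),
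$$J_{\mathfrak p}=g_zf_e^{\rm out}\,\overline K_y(A)_{\mathfrak p}=g_y\overline K_y(A)_{\mathfrak p}.$$
This contains the image of $b_y$.

Suppose next that $\mathfrak p$ contains the roots of two reflections in $c$. Then $\mathfrak p=E\mathcal O$ with $W_E\subset W_c$. The element $g_z$ is a unit at $\mathfrak p$. So is the root of each edge starting at $z$ with $t'$-label in $A$. Hence $(L_z)_{\mathfrak p}=(B_z)_{\mathfrak p}$, and the assertion follows from 2.3(a). This proves (a).

Now filter $\Gamma$ by the submodules of sections which vanish wherever $\ell_c>j$. By (a), sections can be extended downwards one level at a time. So the subquotients are the modules $\bigoplus_{\ell_c(z)=j}L^z$. The filtration is $\sigma$-stable, and a summand $L^z$ with $\sigma z\ne z$ contributes nothing to the trace. Thus
$$h(\Gamma)=\sum_{z\in X}q^{n(z)}k_z(A^+),\qquad \chi(\Gamma)=\sum_{z\in X^\sigma}q^{n(z)}\chi(K_z(A^+)).\tag{b}$$

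**5.5.** Let $\Gamma_j\subset\Gamma$ consist of the sections which vanish wherever $\ell_c<j$. Let $d_z$ be the product of the roots of the $\ell_c(z)$ edges of $X$ ending at $z$. We have $\sigma d_z=d_{\sigma z}$.

If $(b_y)\in\Gamma_j$ and $\ell_c(z)=j$, then $b_z\in\alpha B_z$ for each factor $\alpha$ of $d_z$. Such an $\alpha$ is prime to $g_z$ and to the roots of the edges starting at $z$. Hence $L_z\cap\alpha B_z=\alpha L_z$. Since $L_z$ is free, it follows that $b_z\in d_zL_z$. So we have $\sigma$-equivariant embeddings
$$\Gamma_j/\Gamma_{j+1}\longrightarrow\bigoplus_{\ell_c(z)=j}d_zL_z.\tag{a}$$

We show that they are onto. A path counted by $k_z(A^+)$ consists of a path in $X$ followed by a path with labels in $A$. The order $\prec$ restricts to a reflection order of $W'_{c'}$. Let $R^{c'}$ be the $R$-polynomials of this group, transported to $X'$. By 1.1(d), 4.4 and 5.3(b),
$$q^{n(z)}k_z(A^+)=\sum_{y\in X}R^{c'}_{z',y'}\,q^{n(y)}k_y(A).$$

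In any Coxeter group $\sum_{z\le y}R_{z,y}=q^{\ell(y)}$, as one sees by applying the sign character to the defining formula for the $R$-polynomials. Since $X'$ is a lower ideal in its coset, summing over $z$ and using 5.4(b) gives
$$h(\Gamma)=\sum_{y\in X}q^{n(y)+\ell_c(y)}k_y(A)=\sum_{y\in X}h(d_yL_y).$$
Hence the maps (a) are isomorphisms. Taking traces, we obtain
$$\chi(\Gamma)=\sum_{z\in X^\sigma}q^{n(z)+\ell_c(z)}\chi(K_z(A)).\tag{b}$$

**5.6.** We compare 5.4(b) with 5.5(b). By 4.3(a) applied in $W'$, the set $X^\sigma$ is $\{x,y\}$ in the first case of 5.2 and $\{x\}$ in the second. In the second case the result is immediate.

In the first case we have $\ell_c(x)=0$, $\ell_c(y)=m$ and $K_y(A^+)=K_y(A)$. By 5.3,
$$n(y)-n(x)=(\ell(y)-\ell(x)-m)/2.$$
Equating the two expressions for $\chi(\Gamma)$ and dividing by $q^{n(x)}$ gives the required formula. Proposition 5.2 is proved.

**5.7.** Given an adapted order on $T$ and elements $x,z\in W^\sigma$, call a sequence $x=x_0<x_1<\dots<x_k=z$ a *chain* if $x_i=w_{c_i}x_{i-1}$ for finite classes $c_1\succ\dots\succ c_k$. Set
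$$r_{x,z}=q^{(\ell(z)-\ell(x))/2}\sum_{\text{chains}}\ \prod_{i=1}^k\big(q^{|c_i|/2}-q^{-|c_i|/2}\big).$$
In particular $r_{x,x}=1$. Define $r'$ in the same way, using the order on $T'$ fixed in 5.1.

Only finitely many classes of $W'$ label edges of $I'$. Applying 5.2 to them in succession, we get, for $\sigma$-fixed $x\in I$,
$$\chi(B^x)=\sum_{z\in I^\sigma}r'_{x',z'}\,\chi(B_z).\tag{a}$$

**5.8.** *Proof of Theorem 0.1.* Applying 5.7(a) to the identity map of $I'$, we see that the sheaf $B'$ satisfies the same equations as $B$.

These equations determine $\chi(B_x)$ by descending induction, starting from $\chi(B_w)=1$. Indeed, they express $\chi(B^x)-\chi(B_x)$ in terms of the $\chi(B_z)$ with $z>x$. By 2.1(e), the part of this difference in degrees $<(\ell(w)-\ell(x))/2$ is $-\chi(B_x)$.

Hence $\chi(B_u)=\chi(B'_{u'})$ for every $\sigma\in G$. The group $G$ acts on both spaces through a finite quotient, so equality of the graded characters implies $H_{u,w}\cong H_{u',w'}$. The theorem is proved.

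## 6. The polynomials $P^\sigma_{x,w}$

**6.1.** The group $W^\sigma$ is a Coxeter group. Its generators are the longest elements $s=w_\omega$ of the finite groups $W_\omega$, where $\omega$ is a $\sigma$-orbit in $S$, and $\ell$ restricts to a weight function on it [L2]. Set $m=\ell(s)$.

The polynomials $R^\sigma_{x,z}$, for $x,z\in W^\sigma$, are determined by $R^\sigma_{x,1}=\delta_{x,1}$ and the following rule for $sz>z$:
$$R^\sigma_{x,sz}=\begin{cases}R^\sigma_{sx,z}&\text{if }sx<x,\\ q^mR^\sigma_{sx,z}+(q^m-1)R^\sigma_{x,z}&\text{if }sx>x.\end{cases}\tag{a}$$
The polynomials $P^\sigma_{x,w}$ are determined by $P^\sigma_{w,w}=1$, the bound $\deg P^\sigma_{x,w}<(\ell(w)-\ell(x))/2$ for $x<w$, and
$$q^{\ell(w)-\ell(x)}P^\sigma_{x,w}(q^{-1})=\sum_{z\in W^\sigma}R^\sigma_{x,z}P^\sigma_{z,w}.\tag{b}$$
Up to normalization these are the polynomials of [L1], [L2].

The second equality below is Lusztig's theorem quoted in the introduction. We include a proof which applies to any $W$. It follows Dyer's proof of 1.1(d).

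**Proposition 6.2.** *For $x,z,w\in W^\sigma$ we have $r_{x,z}=R^\sigma_{x,z}$ and $\chi(B_x)=P^\sigma_{x,w}$.*

Take $\varphi$ in 5.7(a) to be the identity of $[1,w]$, and let $w$ vary. By induction on $\ell(w)$, we see that $r_{x,w}$ does not depend on the adapted order.

Let $s=w_\omega$ and $c_0=T\cap W_\omega$. Choose an adapted order $\prec$ with $c_0$ first (4.2). Apply Dyer's conjugation of reflection orders [D3, §2] to the first $m$ reflections in succession. This gives a reflection order $\prec^s$ in which $c_0$ comes last and the other reflections are ordered by $t_1\prec^st_2$ if $st_1s\prec st_2s$.

The element $s$ commutes with $\sigma$ and permutes the positive roots outside $W_\omega$. So conjugation by $s$ permutes the fibres other than $c_0$, preserving their canonical generators. It therefore permutes the classes other than $c_0$, and $\prec^s$ is adapted. Moreover, left multiplication by $s$ preserves the direction of every edge with label outside $c_0$.

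Let $sz>z$. No $\prec$-chain ending at $z$ uses $c_0$. There are two kinds of $\prec^s$-chains from $x$ to $sz$.

- Those which avoid $c_0$. Multiplication by $s$ matches them with the $\prec$-chains from $sx$ to $z$.
- Those which begin with the step $x<sx$. After this step is removed, multiplication by $s$ matches them with the $\prec$-chains from $x$ to $z$.

Inserting the weights, we see that $r$ satisfies 6.1(a). Hence $r=R^\sigma$.

Now 5.7(a) and 6.1(b) give the same recursion, as in 5.8, for $\chi(B_x)$ and for $P^\sigma_{x,w}$. The proposition is proved.

**6.3.** *Proof of Corollary 0.2.* Apply Theorem 0.1 to the cyclic group generated by $\sigma$ and to the subinterval $[x,z]$. By 6.2 we get $P^\sigma_{x,z}=P^\sigma_{x',z'}$. The equality of the $R^\sigma$ follows from 6.1(b) by induction on $\ell(z)-\ell(x)$.

## 7. Examples

**7.1.** *Type $A_3$.* Let $\sigma$ interchange $s_1$ and $s_3$, and set $s=s_1s_3$, $t=s_2$. Each of the intervals $[t,tst]$ and $[s,sts]$ is the face lattice of a square, and each has $P=1+q$. In each, the fixed points form a diamond. By 6.1,
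$$P^\sigma_{t,tst}=1+q,\qquad P^\sigma_{s,sts}=1-q.$$
In the first interval $\sigma$ fixes two coatoms, and in the second it fixes two atoms. Thus the equivariance of $\varphi$ in 0.1 cannot be omitted.

**7.2.** *Type $\tilde A_3$.* Let $\sigma(s_i)=s_{i+2}$, with indices modulo $4$. The four roots $\alpha_i+\alpha_{i+1}$ lie in a single fibre, of type $\tilde A_1\times\tilde A_1$. The second step of 4.1 divides it into two infinite classes. So infinite classes occur even when every $\sigma$-orbit in $S$ generates a finite group. By 5.2, crossing such a class never changes the trace, although it can change the graded rank.

**7.3.** Two related questions are not settled here. Corollary 0.2 assumes an isomorphism of the intervals in $W$ and $W'$; we do not prove that a length-preserving isomorphism of their fixed point sets would suffice. We also do not treat the symmetry $x\mapsto x^{-1}$, whose traces are the polynomials of [LV2]. For that symmetry the analogue of 4.3(a) fails.
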